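# A short proof of the Junge–Longfield–Udrea classification theorem for generalized $q$-Gaussian algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge, Longfield and Udrea proved, under any one of five hypotheses, that the generalized $q$-Gaussian algebra of a rigid action remembers the action up to stable orbit equivalence. We give one short argument for all five cases. It uses no Wick product calculus, malleable deformation or unique Cartan theorem. It also proves more: the ICC, cocycle and bi-exactness assumptions can be dropped, and the weak Haagerup property of the groups suffices.

## 1. The theorem

Let $G\curvearrowright X$ be a free ergodic measure preserving action of a countable group on a standard probability space, and put $A=L^\infty(X)$. Let $-1<q<1$, and let $K$ be a separable infinite dimensional real Hilbert space. As in [JLU, §4.3], $\ell^2_{\mathbb R}(G)$ is the real form of $\ell^2(G)$ for the conjugation $\overline{\delta_g}=\delta_{g^{-1}}$.

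An orthogonal representation $\pi$ of $G$ on $\ell^2_{\mathbb R}(G)$ induces an action on the $q$-Gaussian algebra $\Gamma=\Gamma_q(\ell^2_{\mathbb R}(G)\otimes K)$. The algebra $A\rtimes\Gamma_q^\pi(G,K)$ is the von Neumann subalgebra of $(A\bar\otimes\Gamma)\rtimes G$ generated by $A$ and the elements
$$S(g,k)=s(\delta_g\otimes k)u_g\qquad(g\in G,\ k\in K).$$
(In [JLU] it is also described as a fixed point algebra inside the algebra built from $K\otimes\ell^2$. The descriptions agree, because the projection of $K\otimes\ell^2$ onto $K$ is a weak limit both of orthogonal maps fixing $K$ and of isometries into $K$.)

Suppose that one algebra has two such decompositions,
$$M=A\rtimes\Gamma_q^\pi(G,K)=B\rtimes\Gamma_{q'}^{\pi'}(G',K'),\qquad A=L^\infty(X),\quad B=L^\infty(Y).\tag{1}$$
The orbit relations are *stably isomorphic* if their restrictions to some non-null Borel sets $X_0\subset X$ and $Y_0\subset Y$ are identified by a nonsingular isomorphism $X_0\to Y_0$.

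### Previous results

**Theorem** ([JLU, Theorems 1.1 and 7.2]). *In (1), let $q=q'$ and let the representations be trivial or given by conjugation. Suppose that $A\subset M$ and $B\subset M$ are rigid and that $[G,G]$ and $[G',G']$ are ICC. Then the orbit relations are stably isomorphic in each of the following cases.*

1. *$q=0$.*
2. *$G$ and $G'$ have the Haagerup property.*
3. *The representations are trivial, and the commutator subgroups are weakly amenable and have unbounded cocycles into mixing non-amenable representations.*
4. *The representations are trivial, and the commutator subgroups are weakly amenable and have proper cocycles into non-amenable representations.*
5. *The representations are trivial, and the commutator subgroups are weakly amenable, non-amenable and bi-exact.*

The only proof I know of is the original one. It develops an ultraproduct calculus of Wick words, a spectral gap estimate for factoriality, and a malleable deformation to which Popa's patching and intertwining techniques are applied. It then invokes the Popa–Vaes theorems [PV1, PV2] in cases 3–5, and a theorem of Meesschaert and Vaes [MV] in all cases.

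Later, Junge and Udrea [JU] obtained related intertwining results by the Popa–Vaes method, for finite dimensional $K$ under a dimension growth condition. For ordinary crossed products, uniqueness of rigid Cartan subalgebras is due to Popa for Haagerup groups [Po, Theorem 6.2]. Chifan and Peterson proved it for groups with an unbounded cocycle into a mixing representation [CP, Theorem A.1].

### What is new

A countable group $\Lambda$ has the *weak Haagerup property* [Kn] if there are $f_n\in c_0(\Lambda)$ that converge pointwise to $1$ and have bounded Herz–Schur norms.

**Theorem A.** *In (1), let $A\subset M$ and $B\subset M$ be rigid. Suppose that each of the two decompositions satisfies one of the following conditions:*

*(a) its group has the weak Haagerup property;*

*(b) its parameter $q$ is $0$, and its representation is trivial or given by conjugation.*

*Then $\mathcal R(G\curvearrowright X)$ and $\mathcal R(G'\curvearrowright Y)$ are stably isomorphic.*

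This contains the whole theorem of [JLU]. Case 1 is (b). Haagerup groups and weakly amenable groups have the weak Haagerup property by definition, so case 2 falls under (a). The property passes from a normal subgroup with amenable quotient to the whole group [Kn, Theorem A(5)]. Since $G/[G,G]$ is abelian, cases 3–5 also fall under (a).

The idea of the proof is as follows. A completely bounded map $\varphi$ on $M$ defines a complex measure $b\otimes b'\mapsto\tau(\varphi(b)b')$ on $Y\times Y$. If $B$ is rigid, a bounded approximation of the identity must, up to translation, put mass on the diagonal (Proposition 3). The trace also defines a coupling of $Y$ and $X$. If its conditional measures had no atoms, ultracontractivity would give an approximation with no mass on the diagonal (Proposition 4). So there are atoms, and they produce the orbit equivalence.

Proposition 3 combines Ozawa's optimal constant argument [Oz] with a bimodule of Ioana [Io, §4]. Ozawa used his argument in a similar way to show that a property (T) factor with the weak\* completely bounded approximation property is not a group measure space algebra. The new points are that his finite rank condition can be replaced by "no mass on the diagonal", and that ultracontractivity supplies this condition. Section 6 is a direct version of the argument of [MV]. All these arguments are given in full.

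## 2. Standard facts

Besides the permanence property just quoted and textbook material, we use the following.

**(F1) Fock space** [BKS]. The space $L^2(\Gamma_q(H))$ is the $q$-Fock space $\bigoplus_{d\ge0}H_{\mathbb C}^{\otimes d}$. For $h\in H$, left and right multiplication by $s(h)$ are $\ell(h)+\ell(h)^*$ and $r(h)+r(h)^*$. Here $\ell(h)\xi=h\otimes\xi$ and $r(h)\xi=\xi\otimes h$. Both operators have norm at most $(1-|q|)^{-1/2}\|h\|$, and
$$\ell(h)^*(h_1\otimes\dots\otimes h_d)=\sum_jq^{j-1}\langle h_j,h\rangle\,h_1\otimes\dots\otimes\widehat{h_j}\otimes\dots\otimes h_d,$$
with the mirror formula for $r(h)^*$. We extend $s$ complex linearly. For $q=0$, the moment $\tau(s(h_1)\cdots s(h_n))$ is the sum, over noncrossing pairings, of $\prod_{\{i,j\}}\langle h_j,\overline{h_i}\rangle$.

Let $T_\theta$ be multiplication by $\theta^d$ on $H_{\mathbb C}^{\otimes d}$. For $0\le\theta<1$ it is a normal, trace-symmetric, unital completely positive map on $\Gamma_q(H)$, and it commutes with the action of $O(H)$.

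**(F2) Ultracontractivity** [Bo]. For $0\le\theta<1$, the map $T_\theta$ is bounded from $L^2(\Gamma_q(H))$ to $\Gamma_q(H)$. By duality it is bounded from $L^1$ to $L^2$. Since $T_\theta=T_{\sqrt\theta}^2$, there is a constant $c_\theta$ with
$$0\le\langle T_\theta\gamma,\gamma\rangle\le\min\big(\|\gamma\|_2^2,\ c_\theta\|\gamma\|_1^2\big)\qquad(\gamma\in\Gamma_q(H)).$$

**(F3) Completely bounded maps** [BO, Appendices B and D]. A completely bounded map $\Phi$ from a C\*-algebra to $\mathbb B(\mathcal H)$ has the form $R_2^*\rho(\cdot)R_1$, where $\rho$ is a $*$-representation and $\|R_1\|\|R_2\|=\|\Phi\|_{cb}$.

A Herz–Schur multiplier $f$ on $\Lambda$ defines a normal map $u_gz\mapsto f(g)u_gz$ ($z\in P$) on every crossed product $P\rtimes\Lambda$. Its cb norm is at most the Herz–Schur norm of $f$. The function $g\mapsto f(g^{-1})$ has the same Herz–Schur norm as $f$.

**(F4) Rigidity.** We use the bimodule form of the definition [Po, Proposition 4.1]. Let $B\subset M$ be rigid, and let $\zeta_i$ be a net of vectors in Hilbert $M$-bimodules $\mathcal H_i$. Suppose that $\|z\zeta_i-\zeta_iz\|\to0$ for all $z\in M$, and that the functionals $\langle\,\cdot\,\zeta_i,\zeta_i\rangle$ and $\langle\zeta_i\,\cdot\,,\zeta_i\rangle$ tend to $\tau$ in norm. Then the distance from $\zeta_i$ to the $B$-central vectors of $\mathcal H_i$ tends to $0$.

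**Conventions.** We take $X$ and $Y$ to be compact metric spaces. We write $E_P$ for the trace preserving expectation onto $P$. Elements of $(A\bar\otimes\Gamma)\rtimes G$ are expanded as $z=\sum_gu_gz_g$ with $z_g\in L^\infty(X;\Gamma)$, and $au_g=u_g(a\circ g)$. For a Borel map $\psi:X\to X$,
$$az=z(a\circ\psi)\text{ for all bounded Borel }a\quad\Longrightarrow\quad\psi(x)=gx\text{ for a.e. }x\text{ with }z_g(x)\ne0.\tag{2}$$
Indeed, comparing coefficients gives $z_g\,(a\circ g)=z_g\,(a\circ\psi)$, and we may take $a$ injective.

## 3. Two lemmas on $M$

Let $M=A\rtimes\Gamma_q^\pi(G,K)$.

**Lemma 1.** *There are a factor $N\subset\Gamma$ with $A'\cap M=A\bar\otimes N$ and unitaries $v_g\in M\cap\Gamma u_g$ for all $g\in G$. The algebra $M$ is a factor, and it is generated by the unitaries that normalize $A$.*

*Proof.* Let $D$ be the von Neumann algebra generated by the $S(g,k)$. Put $D_g=D\cap\Gamma u_g$ and $N=D_e$. Then $D_gD_h\subset D_{gh}$ and $D_g^*=D_{g^{-1}}$. Each $D_g$ is nonzero, is weakly closed, and contains the polar parts of its elements.

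Take an orthonormal sequence $k_n$ in $K$, and put $\ell_n=\ell(\delta_e\otimes k_n)$ and $r_n=r(\delta_e\otimes k_n)$. Evaluating on elementary tensors by (F1), we get the strong limits
$$\ell_n^*\to0,\qquad r_n^*\to0,\qquad\ell_n^*\ell_n\to1,\qquad\ell_n^*r_n\to T_q.$$
A central element $z$ of $N$ commutes with $S(e,k_n)$, so $(\ell_n+\ell_n^*)z=(r_n+r_n^*)z$ in $L^2(\Gamma)$. Applying $\ell_n^*$ and letting $n\to\infty$ gives $z=T_qz$. Hence $z$ is a scalar, and $N$ is a factor.

Let $v_g$ be a maximal partial isometry in $D_g$. If it is not unitary, then by finiteness $p=1-v_gv_g^*$ and $p'=1-v_g^*v_g$ are both nonzero projections of $N$. Since $N$ is a factor, $pD_gp'=pND_gNp'\ne0$. The polar part of a nonzero element of $pD_gp'$ then extends $v_g$, a contradiction. So $v_g$ is unitary and $D_g=Nv_g$.

Thus the spaces $(A\bar\otimes N)v_g$ span a weakly dense $*$-subalgebra of $M$. It follows that the normalizer of $A$ generates $M$, and that $E_{A\bar\otimes\Gamma}(M)=A\bar\otimes N$. By (2) and freeness, $A'\cap M\subset A\bar\otimes\Gamma$, so $A'\cap M=A\bar\otimes N$. The center of $M$ therefore consists of $G$-invariant elements of $A$, and is trivial by ergodicity. ∎

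In particular, the two decompositions in (1) give the same trace on $M$. The next lemma removes the distinction between (a) and (b).

**Lemma 2.** *Assume (a) or (b). There are a countable group $\Lambda$ with the weak Haagerup property, a homomorphism $\Lambda\to G$, and a trace preserving embedding $M\subset(A\bar\otimes\Gamma)\rtimes\Lambda$ that is the identity on $A$. Here $\Lambda$ acts through $G$.*

*Proof.* Under (a), take $\Lambda=G$. Under (b), let $\Lambda$ have generators $[g]$, $g\in G$, and relations $[g][g^{-1}]=e$, and map $[g]$ to $g$. This is a free product of countably many cyclic groups, so it has the Haagerup property [CCJJV, Chapter 6].

Put $\tilde S(g,k)=s(\delta_g\otimes k)u_{[g]}$. Since $\pi_g$ fixes $\delta_{g^{-1}}$, we have $S(g,k)^*=S(g^{-1},k)$. Also $aS(g,k)=S(g,k)(a\circ g)$. Both relations hold for $\tilde S$ as well. So it suffices to show that the elements
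$$aS(g_1,k_1)\cdots S(g_n,k_n)=a\,s(h_1)\cdots s(h_n)\,u_{g_1\cdots g_n},$$
$$a\tilde S(g_1,k_1)\cdots\tilde S(g_n,k_n)=a\,s(h_1)\cdots s(h_n)\,u_{[g_1]\cdots[g_n]}$$
have the same trace, where $h_j=\pi_{g_1\cdots g_{j-1}}\delta_{g_j}\otimes k_j$.

By (F1), both traces vanish unless some noncrossing pairing has $\langle h_j,\overline{h_i}\rangle\ne0$ for all its pairs. Such a pairing contains a pair $\{j,j+1\}$. Then $\langle\pi_{g_j}\delta_{g_{j+1}},\delta_{g_j^{-1}}\rangle\ne0$, which means that $g_{j+1}=g_j^{-1}$. Deleting these two letters does not change the other $h_i$. By induction $[g_1]\cdots[g_n]=e$. Hence also $g_1\cdots g_n=e$, and the traces agree. ∎

## 4. Rigidity forces mass on the diagonal

From now on we assume the hypotheses of Theorem A. This section uses only the second decomposition, $M\subset(B\bar\otimes\Gamma')\rtimes G'$, where $\Gamma'=\Gamma_{q'}(\ell^2_{\mathbb R}(G')\otimes K')$.

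Let $\mathcal G$ be the group of unitaries of $M$ that normalize $B$. Each $t\in\mathcal G$ induces a measure preserving Borel bijection of $Y$, also written $t$, with $t^*bt=b\circ t$. By Lemma 1, every element of $G'$ arises in this way. We let $t$ act diagonally on $Y^2$, and write $\Delta\subset Y^2$ for the diagonal.

Let $\varphi:M\to M$ be normal and completely bounded. Since $B$ is abelian, left and right multiplication define a representation of $M\otimes_{\min}B$ on $L^2(M)$. Compose it with $\varphi\otimes\mathrm{id}$ and apply (F3). This gives
$$\varphi(z)\,\zeta\,b=R_2^*\rho(z\otimes b)R_1\zeta\qquad(z\in M,\ b\in B,\ \zeta\in L^2(M))$$
with $\|R_1\|\|R_2\|\le\|\varphi\|_{cb}$. For $v,w\in\mathcal G$, the vectors $\xi_w=\rho(w\otimes1)R_1(w^*)$ and $\eta_v=\rho(v\otimes1)R_2(v^*)$ satisfy
$$\tau\big(\varphi(v^*bw)\,w^*b'v\big)=\langle\rho(b\otimes b')\xi_w,\eta_v\rangle\qquad(b,b'\in B).\tag{3}$$
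A *factorization* of $\varphi$ is any representation $\rho$ of $B\otimes_{\min}B$ together with families $(\xi_w)$ and $(\eta_v)$ that satisfy (3). Let $\|\varphi\|_B$ be the infimum of $\sup_w\|\xi_w\|\cdot\sup_v\|\eta_v\|$ over all factorizations. Then $|\tau(\varphi(1))|\le\|\varphi\|_B\le\|\varphi\|_{cb}$.

By (3) and the Riesz theorem, there is a unique complex measure $\mu_\varphi^{v,w}$ on $Y^2$ with
$$\int b(y)b'(y')\,d\mu_\varphi^{v,w}(y,y')=\tau\big(\varphi(v^*bw)\,w^*b'v\big)$$
for continuous $b,b'$. By normality the formula holds for all bounded Borel $b,b'$. In particular, $|\mu_\varphi^{v,w}|$ has absolutely continuous marginals. The formula gives
$$\mu_\varphi^{tv,tw}=t_*\mu_\varphi^{v,w}\quad(t\in\mathcal G),\qquad\qquad\mu_\varphi^{1,u}=(u\otimes\bar u)\,\mu_\varphi^{1,1}\quad(u\in\mathcal U(B)).\tag{4}$$
Norms of measures are total variation norms.

**Proposition 3.** *Fix $C\geq1$. Let $\mathcal C$ be the set of normal maps $\varphi:M\to M$ such that*
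$$\|\varphi\|_{cb}\le C,\qquad\|\varphi(z)\|_1\le C\|z\|_1\quad(z\in M),\qquad|\mu_\varphi^{v,w}|(\Delta)=0\quad(v,w\in\mathcal G).$$
*Then no net in $\mathcal C$ converges to the identity pointwise in $\|\cdot\|_2$.*

*Proof.* Suppose that such a net exists. Put
$$\kappa=\liminf_{\mathcal C\ni\varphi\to\mathrm{id}}\|\varphi\|_B\in[1,C].$$
Choose a net $\varphi_i\to\mathrm{id}$ in $\mathcal C$, with factorizations such that $\sup_w\|\xi_w^i\|^2$ and $\sup_v\|\eta_v^i\|^2$ both tend to $\kappa$. Write $\mu_i^{v,w}=\mu_{\varphi_i}^{v,w}$ and $\mu_i=\mu_i^{1,1}$.

*Step 1: the measures $\mu_i$ are almost invariant.* Fix $t\in\mathcal G$. The maps $z\mapsto\varphi(zt)t^*$ and $z\mapsto t\varphi(t^*z)$ have measures $\mu_\varphi^{v,wt}$ and $\mu_\varphi^{vt,w}$, respectively. So the convex set $\mathcal C$ is stable under both operations.

The maps $\frac12(\varphi_i+\varphi_i(\,\cdot\,t)t^*)$ therefore lie in $\mathcal C$. They tend to the identity, and they are factorized by $\frac12(\xi_w^i+\xi_{wt}^i)$ and $\eta_v^i$. By the definition of $\kappa$, there are $w_i\in\mathcal G$ with
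$$\big\|\tfrac12(\xi_{w_i}^i+\xi_{w_it}^i)\big\|^2\to\kappa.$$
The parallelogram law gives $\|\xi_{w_it}^i-\xi_{w_i}^i\|\to0$. By (4) and (3),
$$\|\mu_i^{1,t}-\mu_i\|=\|\mu_i^{w_i,w_it}-\mu_i^{w_i,w_i}\|\le\|\xi_{w_it}^i-\xi_{w_i}^i\|\,\|\eta_{w_i}^i\|\to0.$$
The same argument with $t\varphi_i(t^*\,\cdot\,)$ and the vectors $\eta^i_v$ gives $\|\mu_i^{t,1}-\mu_i\|\to0$. Since $t_*\mu_i^{1,t^*}=\mu_i^{t,1}$, we obtain $\|t_*\mu_i-\mu_i\|\to0$. For $u\in\mathcal U(B)$, the second formula in (4) gives $\|(u\otimes\bar u)\mu_i-\mu_i\|\to0$.

*Step 2: passing to probability measures.* Since $\|\mu_i\|\ge|\tau(\varphi_i(1))|\to1$, we may assume that $\|\mu_i\|\ge\frac12$. For $g\in G'$ and $u\in\mathcal U(B)$, the probability measures $\omega_i=|\mu_i|/\|\mu_i\|$ satisfy
$$\omega_i(\Delta)=0,\qquad\|g_*\omega_i-\omega_i\|\to0,\qquad\int|u(y)-u(y')|\,d\omega_i\to0.\tag{5}$$

Their marginals have densities $d_i,d_i'\le2C$. To see this, let $p=\sum_jp_j$ and $p'=\sum_lp_l'$ be finite partitions of projections in $B$, and consider $\sum_{j,l}|\tau(\varphi_i(p_j)p_l')|$. This sum is at most $\sum_j\|\varphi_i(p_j)\|_1\le C\tau(p)$. It also equals $\sum_l\tau(\varphi_i(b_l)p_l')$ for suitable contractions $b_l\in B$, so it is at most $C\tau(p')$. Taking the supremum over partitions gives the bounds.

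By (5), every weak\* cluster point of $(d_i)$ or $(d_i')$ in $B$ is $G'$-invariant, and so equals $1$. Hence $(d_i,d_i')\to(1,1)$ weakly in $L^1\oplus L^1$. By Mazur's theorem, after replacing the $\omega_i$ by convex combinations of their tails, we may assume that this convergence holds in norm. This preserves (5) and the bound $2C$.

*Step 3: a bimodule that contradicts rigidity.* Let $\lambda_i=\sum_{g\in G'}c_g\,g_*\omega_i$, where $c_g>0$ and $\sum c_g=1$. This measure is quasi-invariant, its marginals are equivalent to the measure of $Y$, and $\lambda_i(\Delta)=0$. The two coordinate maps $Y^2\to Y$ give two normal embeddings
$$(B\bar\otimes\Gamma')\rtimes G'\longrightarrow\big(L^\infty(Y^2,\lambda_i)\bar\otimes\Gamma'\big)\rtimes G'.$$
Let $\mathcal H_i=L^2(Y^2,\lambda_i)\otimes L^2(\Gamma')\otimes\ell^2(G')$ be the standard form of the algebra on the right. Use the first embedding for the left action and the second for the right action. This makes $\mathcal H_i$ a bimodule over $(B\bar\otimes\Gamma')\rtimes G'$, and hence over $M$.

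The unit vector $\zeta_i=(d\omega_i/d\lambda_i)^{1/2}\otimes1\otimes\delta_e$ commutes with $\Gamma'$ and satisfies
$$\langle z\zeta_i,\zeta_i\rangle=\tau(zd_i),\qquad\langle\zeta_iz,\zeta_i\rangle=\tau(zd_i').$$
Moreover, $u_g\zeta_iu_g^*$ is the vector defined in the same way from $g_*\omega_i$. So for $g\in G'$ and $u\in\mathcal U(B)$,
$$\|u_g\zeta_i-\zeta_iu_g\|^2\le\|g_*\omega_i-\omega_i\|,\qquad\|u\zeta_i-\zeta_iu\|^2=\int|u(y)-u(y')|^2\,d\omega_i.$$
By (5), $\|z\zeta_i-\zeta_iz\|\to0$ for all $z$ in a dense $*$-subalgebra of $(B\bar\otimes\Gamma')\rtimes G'$. Since $\|z\zeta_i\|$ and $\|\zeta_iz\|$ are at most $\sqrt{2C}\,\|z\|_2$, the same holds for all $z\in M$.

By (F4), for large $i$ there is a $B$-central vector at distance less than $1$ from $\zeta_i$. Project it onto the $B$-subbimodule $L^2(Y^2,\lambda_i)\otimes1\otimes\delta_e$, which contains $\zeta_i$. We obtain a nonzero $F\in L^2(Y^2,\lambda_i)$ with $(b(y)-b(y'))F(y,y')=0$ for all $b\in B$. Taking $b$ injective shows that $F$ is supported on $\Delta$. This contradicts $\lambda_i(\Delta)=0$. ∎

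## 5. Ultracontractivity produces a graph

Let $Q$ be the projection valued measure on $Y\times X$, acting on $L^2(M)$, that is determined by
$$Q(V\times U)\xi=1_V\,\xi\,1_U.$$
Call a Borel set $Z\subset Y\times X$ a *graph over $X$* if the projection $Z\to X$ is injective. Define graphs over $Y$ in the same way.

**Proposition 4.** *There is a graph $Z$ over $X$ with $Q(Z)\ne0$.*

*Proof.* Suppose not. Disintegrate the probability measure $\nu=\langle Q(\cdot)1,1\rangle$ over $X$. This gives probability measures $\nu_x$ on $Y$ with $\nu_x(V)=E_A(1_V)(x)$.

Almost every $\nu_x$ has no atoms. Indeed, for $V$ in a countable base of $Y$, the set
$$\{(y,x):\ y\in V,\ \nu_x(\{y\})>\tfrac12\nu_x(V)\}$$
is a graph over $X$, hence $\nu$-null. These sets cover $\{(y,x):\nu_x(\{y\})>0\}$.

Choose successively finer finite Borel partitions $(V_{n,j})_j$ of $Y$ with mesh tending to $0$, so that $\bigcup_jV_{n,j}\times V_{n,j}$ decreases to $\Delta$. For every $v\in\mathcal G$ we then have, as $n\to\infty$,
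$$\sum_j\|E_A(v^*1_{V_{n,j}}v)\|_2^2=\int_X\sum_j(v_*\nu_x)(V_{n,j})^2\,dx\longrightarrow\int_X(v_*\nu_x\times v_*\nu_x)(\Delta)\,dx=0.\tag{6}$$

Embed $M$ in $(A\bar\otimes\Gamma)\rtimes\Lambda$ by Lemma 2. Let $C$ bound the Herz–Schur norms in the weak Haagerup property of $\Lambda$. For $f\in c_0(\Lambda)$ of Herz–Schur norm at most $C$, and for $0\le\theta<1$, define $\varphi:M\to M$ by
$$\varphi\Big(\sum_{g\in\Lambda}u_gz_g\Big)=E_M\Big(\sum_{g\in\Lambda}f(g)\,u_g\,(\mathrm{id}\otimes T_\theta)(z_g)\Big).$$
The equivariant map $\mathrm{id}\otimes T_\theta$ extends to a normal unital completely positive map of the crossed product. So $\varphi$ is normal and $\|\varphi\|_{cb}\le C$, by (F3). Its transpose with respect to $\tau$ has the same form, with $f(g^{-1})$ in place of $f(g)$. Hence $\|\varphi(z)\|_1\le C\|z\|_1$.

As $f\to1$ and $\theta\to1$, these maps tend to the identity pointwise in $\|\cdot\|_2$. To contradict Proposition 3, it remains to show that $|\mu_\varphi^{v,w}|(\Delta)=0$ for all $v,w\in\mathcal G$.

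Let $z\in M$ be a partial isometry, and let $z_g=c|z_g|$ be the polar decomposition of one of its coefficients. Then $E_A(|z_g|)=E_A(c^*u_g^*z\cdot z^*z)$. The Cauchy–Schwarz inequality for the expectation onto the abelian algebra $A$ gives
$$E_A(|z_g|)^2\le E_A(c^*u_g^*zz^*u_gc)\,E_A(z^*z)\le E_A(u_g^*zz^*u_g)\,E_A(z^*z).$$
The second inequality holds because $c$ is a contraction that commutes with $A$. Since $E_A(|z_g|)(x)=\|z_g(x)\|_1$, integration gives
$$\int_X\|z_g(x)\|_1^2\,dx\le\|E_A(zz^*)\|_2\,\|E_A(z^*z)\|_2.$$
Now
$$\tau(\varphi(z)z^*)=\sum_gf(g)\int_X\langle T_\theta z_g(x),z_g(x)\rangle\,dx.$$
Fix $\varepsilon>0$. Apply the $L^2$ bound in (F2) to the terms with $|f(g)|\le\varepsilon$, and the $L^1$ bound to the finitely many others. We get
$$|\tau(\varphi(z)z^*)|\le\varepsilon\|z\|_2^2+C_\varepsilon\|E_A(zz^*)\|_2\,\|E_A(z^*z)\|_2,\tag{7}$$
where $C_\varepsilon$ does not depend on $z$.

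Finally, let $V\subset Y$ be Borel, and put $z_{n,j}=v^*1_{V\cap V_{n,j}}w$. These are partial isometries with $\sum_j\|z_{n,j}\|_2^2\le1$, and
$$\mu_\varphi^{v,w}\big(\Delta\cap(V\times V)\big)=\lim_n\sum_j\tau(\varphi(z_{n,j})z_{n,j}^*).$$
By (7), Cauchy–Schwarz in $j$, and (6) for $v$ and $w$, this limit has modulus at most $\varepsilon$. Since $\varepsilon$ and $V$ are arbitrary, $|\mu_\varphi^{v,w}|(\Delta)=0$. ∎

## 6. Proof of Theorem A

**Finding a bijection.** Let $P$ be the supremum of the projections $Q(Z)$, where $Z$ ranges over the graphs over $X$. Borel bijections of $Y$ and of $X$ permute these graphs. So $P$ commutes with left multiplication by the normalizer of $B$ and with right multiplication by the normalizer of $A$. By Lemma 1, each normalizer generates the factor $M$, so $P$ is $0$ or $1$. Proposition 4 gives $P=1$.

By Proposition 4 with $A$ and $B$ exchanged, some graph $Z'$ over $Y$ has $Q(Z')\ne0$. Hence $Q(Z\cap Z')=Q(Z)Q(Z')\ne0$ for some graph $Z$ over $X$. The set $Z\cap Z'$ is the graph of a Borel bijection $\alpha:X_0\to Y_0$ between Borel subsets of $X$ and $Y$.

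A nonzero vector $\xi$ in the range of $Q(Z\cap Z')$ satisfies $\xi=1_{Y_0}\xi1_{X_0}$ and $b\xi=\xi(b\circ\alpha)$ for all bounded Borel $b$. Since $\alpha$ is injective, $\xi^*\xi$ commutes with $A$. So the polar part $w\in M$ of $\xi$ also satisfies
$$w=1_{Y_0}w1_{X_0},\qquad bw=w(b\circ\alpha).$$
The nonzero measure $U\mapsto\|w1_U\|_2^2=\|1_{\alpha(U)}w\|_2^2$ on $X_0$ is absolutely continuous with respect to both the measure of $X$ and the pullback of the measure of $Y$. Shrink $X_0$ to the set where both densities are positive, and shrink $Y_0$ accordingly. The displayed relations still hold. Now $\alpha$ is a nonsingular isomorphism between non-null sets, and $p=w^*w$ has central support $1_{X_0}$ in $A'\cap M=A\bar\otimes N$.

**The bijection preserves orbits.** Fix $g\in G$, and suppose that
$$U=\{x\in X_0\cap g^{-1}X_0:\ \alpha(gx)\notin G'\alpha(x)\}$$
is not null. Then $p'=v_g1_Up\,v_g^*$ is a nonzero projection of $A\bar\otimes N$ that lies under $1_{X_0}$, the central support of $p$. So $pcp'\ne0$ for some $c\in A\bar\otimes N$. Put
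$$z=w\,c\,v_g1_U\,w^*.$$
Then $z\ne0$, because $w^*zwv_g^*=pcp'$.

Let $\psi=\alpha g\alpha^{-1}$ on $\alpha(U)$, and let $\psi$ be the identity elsewhere. We have $z=z1_{\alpha(U)}$ and $bz=z(b\circ\psi)$ for all bounded Borel $b$. Expand $z$ in $(B\bar\otimes\Gamma')\rtimes G'$. Its coefficients vanish outside $\alpha(U)$ by the first identity. They vanish on $\alpha(U)$ by (2), since $\psi(y)\notin G'y$ there. So $z=0$, a contradiction.

Thus, off a null set, $\alpha$ sends $G$-equivalent points to $G'$-equivalent points. The same argument with $w^*$ and $\alpha^{-1}$ gives the converse. Hence $\alpha$ is an isomorphism from $\mathcal R(G\curvearrowright X)|_{X_0}$ onto $\mathcal R(G'\curvearrowright Y)|_{Y_0}$. By ergodicity, $X_0$ and $Y_0$ meet almost every orbit. The Radon–Nikodym derivative of $\alpha$ is invariant under the restricted relation, so it is constant. ∎
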